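\documentclass[10pt]{article}
\usepackage{geometry, amsmath, amssymb, amsthm, hyperref}

\title{Imperfect Residue Fields, Stacked Sequences\\ and Polynomial Dedekind Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\K}{\widehat{K}}
\newcommand{\oK}{\overline{\widehat{K}}}
\newcommand{\ok}{\overline{k}}
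\newcommand{\ow}{\overline{w}}
\newcommand{\uE}{\underline{E}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a DVR with quotient field $K$ and residue field $k$, and let $\bK$ be the completion of an algebraic closure of $\K$. Peruginelli proved for $V=\Z_{(p)}$, and Chang and Peruginelli for $k$ perfect, that every DVR of $K(X)$ which is a residually algebraic extension of $V$ equals $V_\alpha=\{\phi\in K(X)\mid v(\phi(\alpha))\geq0\}$ for some $\alpha\in\bK$. We show that this statement holds if and only if $k$ has characteristic $0$, or has characteristic $p$ and $[k:k^p]<\infty$. More precisely, given a countably generated algebraic extension $l$ of $k$ and a group $\Z\subseteq\Gamma\subseteq\Q$, all the extensions of $V$ to $K(X)$ with residue field $l$ and value group $\Gamma$ are of the form $V_\alpha$ if and only if $\Gamma$ is discrete and $\Omega_{l/k}$ is finite-dimensional. We also solve the problem for DVRs in several variables, where the condition on $l$ is different. As an application, we determine the Dedekind domains $D$ for which all the Dedekind domains between $D[X]$ and $K[X]$ are rings of integer-valued polynomials.

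\medskip
\noindent Keywords: residually algebraic extension, stacked sequence, minimal pair, degree of imperfection, Dedekind domain.

\medskip
\noindent MSC Primary 12J20, 13F30, 13A18, 13F05, 13F20.
\end{abstract}

\subsection*{Introduction}

Let $V$ be a DVR with quotient field $K$, valuation $v$ and residue field $k$, and let $\bK$ be the completion of an algebraic closure of the completion $\K$. The simplest way to extend $V$ to $K(X)$ is to evaluate at an element $\alpha\in\bK$ which is transcendental over $K$. This gives the valuation domain $V_\alpha=\{\phi\in K(X)\mid v(\phi(\alpha))\geq0\}$. It is a residually algebraic torsion extension of $V$, that is, its residue field is algebraic over $k$ and its value group is contained in $\Q$. An arbitrary extension with these two properties is defined by a pseudo-convergent sequence (\cite{APZAll,Kap}), which need not converge. In the language of Berkovich spaces, the extensions $V_\alpha$ are points of type 1 and the remaining ones are points of type 4 (see \cite[\S 2.1]{Tem}).

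For $V=\Z_{(p)}$, Peruginelli described these extensions by stacked sequences and deduced that those which are DVRs are all of the form $V_\alpha$ (\cite[Theorem 2.5 \& Corollary 2.28]{PerStacked}). This is the basis of his classification of the Dedekind domains between $\Z[X]$ and $\Q[X]$, which has since been extended to Krull domains in \cite{CPKrull}. The case of a finite residue field extension had been treated, for any $V$, in \cite[Theorem 2.5]{PerTransc}. Recently, Chang and Peruginelli (\cite{CP}) proved the result for every DVR $V$ with perfect residue field. The proofs in \cite{PerStacked} and \cite{CP} bound the denominators of the gauge of the sequence by an inequality for the ramification index of a compositum. As shown in \cite[\S 3]{CP}, that inequality already fails for $k=\F_p(a)$.

Here we determine the exact range of validity of this theorem. Every DVR of $K(X)$ which is a residually algebraic extension of $V$ is of the form $V_\alpha$ if and only if $k$ has characteristic $0$ or $[k:k^p]<\infty$ (Corollary \ref{cor:main}). Thus the theorem holds, for instance, whenever $k$ is finitely generated over a perfect field, and it is false in general. This follows from our main result, Theorem \ref{thm:main}, which makes no assumption on $V$. For a countably generated algebraic extension $l$ of $k$ and a group $\Z\subseteq\Gamma\subseteq\Q$, it says that all the extensions of $V$ to $K(X)$ with residue field $l$ and value group $\Gamma$ are of the form $V_\alpha$ if and only if
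$$\Gamma\text{ is discrete}\quad\text{and}\quad\dim_l\Omega_{l/k}<\infty .$$

The proof of sufficiency does not involve composita. It is known that a point of type 4 is stable under small perturbations of $X$ (see \cite[\S 3.1]{Tem}). We show that the resulting automorphisms are incompatible with the finiteness of $\dim_l\Omega_{l/k}$. For necessity, the difficult point is to obtain a DVR with an arbitrary prescribed residue field. We build it over an algebraic extension $M$ of $\K$, in general infinite, and arrange that $M$ lies in the henselization of $\K(X)$. This use of an implicit constant field goes back to Kuhlmann (\cite{Kuh}); in our situation it has to be carried out while the gauge stays bounded.

The paper is organized as follows. Section \ref{prelim} fixes the notation and recalls stacked sequences. In \S\ref{sec:stacked} we adapt to an arbitrary DVR the description and the construction of extensions by stacked sequences; the methods there are classical. In \S\ref{sec:positive} and \S\ref{sec:negative} we prove the two directions of the main theorem. In \S\ref{sec:several} we treat several variables. We also show there that, if $K$ has characteristic $0$ and $[k:k^p]<\infty$, every complete discretely valued extension of $K$ with algebraic residue field extension is the completion of an algebraic extension of $\K$. Finally, Section \ref{PolDed} concerns the Dedekind domains between $D[X]$ and $K[X]$, for any Dedekind domain $D$ with quotient field $K$ (Theorem \ref{thm:Dedekind}).

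\section{Preliminaries}\label{prelim}

Throughout, $V$ is a DVR with quotient field $K$, uniformizer $\pi$ and residue field $k$, and $v(\pi)=1$. We let $\oK$ be an algebraic closure of $\K$ and $\bK$ its completion, which is algebraically closed. We write $v$ also for the valuation of $\bK$, whose residue field is an algebraic closure $\ok$ of $k$. The group $G=\Aut(\oK/\K)$ acts by isometries on $\oK$ and on $\bK$. For $s\in\oK$ we set $\deg s=[\K(s):\K]$, and we denote by $\Gamma_s$ and $k_s$ the value group and the residue field of $\K(s)$. By \cite[Ch.~II, \S 2]{Serre},
\begin{equation}\label{eq:ef}
\deg s=[\Gamma_s:\Z]\,[k_s:k].
\end{equation}

If $W$ is a rank one valuation domain lying over $V$, then $w$ is its real valuation extending $v$, and $\Gamma_w$, $k_w$ are its value group and residue field. An element of non-negative value is called integral, and a bar denotes its residue. For non-zero $a,b$ we write $a\sim b$ if $w(a-b)>w(b)$. This equivalence relation is compatible with products and quotients. Equivalent elements have the same value and, if they are integral, the same residue.

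\subsection{The valuation domains $V_\alpha$}

Let $W$ be a rank one valuation domain of a field $F\supseteq K$ lying over $V$. Let $\bL$ be the completion of an algebraic closure of $\widehat F$. It contains $\K$. We identify $\oK$ with the algebraic closure of $\K$ in $\bL$, so that $\bK\subseteq\bL$. For $x\in F$ we set
$$\rho(x)=\sup\{w(x-c)\mid c\in\oK\}.$$
Thus $\rho(x)=\infty$ if and only if $x\in\bK$. When we write $V_\alpha$, it is understood that $\alpha\in\bK$ is transcendental over $K$.

\begin{Lem}\label{lem:rho}
Let $F=K(X)$. Then $W$ is of the form $V_\alpha$ if and only if $\rho(X)=\infty$. In this case, the elements $\alpha$ such that $W=V_\alpha$ form the $G$-orbit of $X\in\bK$.
\end{Lem}
\begin{proof}
If $X\in\bK$, then $W=V_{\sigma(X)}$ for all $\sigma\in G$. Conversely, if $W=V_\alpha$, evaluation at $\alpha$ extends to an isometric $\K$-embedding $\iota:\bL\to\bK$, because $\bK$ is complete and algebraically closed. Since $\iota(\oK)=\oK$ is dense in $\bK$, the field $\oK$ is dense in $\bL$. So $\bL=\bK$, the map $\iota$ is given by an element of $G$, and $\alpha=\iota(X)$.
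\end{proof}

\subsection{Nested balls and stacked sequences}\label{sec:balls}

For $s\in\oK$ and $\delta\in\Q$, let $B(s,\delta)=\{x\in\oK\mid v(x-s)\geq\delta\}$. If a non-zero $\phi\in\oK(X)$ has no zero or pole in such a ball, factoring it into linear terms shows that $\phi(x)\sim\phi(x')$ for all $x,x'$ in the ball.

Let $B_n=B(s_n,\delta_n)$, $n\in\N$, be a decreasing sequence of balls with empty intersection. For $\phi\neq0$ set $\ow(\phi)=v(\phi(x))$, where $x\in B_n$ and $n$ is large. This defines a valuation $\ow$ of $\oK(X)$. We have $\phi\sim\phi(x)$ whenever $x\in B_n$ and $\phi$ has no zero or pole in $B_n$. Moreover, $\ow(X-c)\geq\delta_n$ if and only if $c\in B_n$.

Let $W$ be the valuation domain of the restriction of $\ow$ to $K(X)$. Approximating coefficients shows that $K(X)$ is dense in $\K(X)$. So these two fields have the same value group and residue field, and $\rho(X)=\sup_n\delta_n$. By Lemma \ref{lem:rho},
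\begin{equation}\label{eq:criterion}
W\text{ is of the form }V_\alpha\iff\delta_n\to\infty.
\end{equation}

A pair $(s,\delta)$ is \emph{minimal} if $\deg c\geq\deg s$ for all $c\in B(s,\delta)$. The following is \cite[Definition 2.1]{PerStacked}, with $\K$ in place of $\Q_p$.

\begin{Def}
Let $E=\{s_n\}_{n\in\N}\subset\oK$, with $s_0\in\K$, and let $\delta_n=v(s_{n+1}-s_n)$ be its gauge. The sequence $E$ is \emph{stacked} if the degrees $\deg s_n$ are strictly increasing and all the pairs $(s_n,\delta_n)$ are minimal. It is \emph{strongly stacked} if, in addition, $v(s_{n+1}-c)\leq\delta_n$ whenever $\deg c<\deg s_{n+1}$.
\end{Def}

If $E$ is stacked, the $\delta_n$ are strictly increasing, and the balls $B(s_n,\delta_n)$ decrease and have empty intersection. We denote by $V_E$ the resulting valuation domain of $K(X)$. A non-zero $f\in\K[X]$ with $\deg f<\deg s_n$ has no root in $B(s_n,\delta_n)$, so $f\sim f(s_m)$ for all $m\geq n$. Hence the value group and the residue field of $W=V_E$ are the ascending unions
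\begin{equation}\label{eq:unions}
\Gamma_w=\bigcup_n\Gamma_{s_n},\qquad k_w=\bigcup_n k_{s_n}.
\end{equation}

\subsection{Imperfection}\label{sec:imp}

We say that an algebraic extension $l/k$ has \emph{finite imperfection} if $\dim_l\Omega_{l/k}<\infty$. In characteristic $0$ this always holds. In characteristic $p$ it means that $[l:kl^p]<\infty$, which is the case, for example, if $l/k$ is finite or separable, or if $l$ is perfect.

The field $k$ has \emph{finite degree of imperfection} if it has characteristic $0$, or has characteristic $p$ and $[k:k^p]<\infty$. Then every algebraic extension $l/k$ has finite imperfection. Indeed, $[k':k'^p]=[k:k^p]$ for every finite extension $k'/k$, and hence $[l:l^p]\leq[k:k^p]$.

\section{Residually algebraic torsion extensions of a DVR}

\subsection{Stacked sequences over an arbitrary DVR}\label{sec:stacked}

For $V=\Z_{(p)}$, the next proposition is \cite[Theorem 2.5 \& Proposition 2.24]{PerStacked}. In substance it goes back to \cite{APZAll,MacLane}. We give a proof which does not require $\K$ to have finitely many extensions of each degree.

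\begin{Prop}\label{prop:stacked}
Let $W$ be a residually algebraic torsion extension of $V$ to $K(X)$. If $[\Gamma_w:\Z][k_w:k]<\infty$, then $W=V_\alpha$ with $\alpha\in\oK$. Otherwise, $W=V_E$ for a strongly stacked sequence $E$. In particular, $k_w$ is countably generated over $k$.
\end{Prop}
\begin{proof}
We work in $\bL$. If $X\in\oK$, then $W=V_\alpha$ with $\alpha=X$, and $[\Gamma_w:\Z][k_w:k]<\infty$. Suppose that $X\notin\oK$. The field $\oK(X)$ is algebraic over a subfield of $\widehat{K(X)}$, so it has value group $\Q$ and residue field $\ok$. Thus, for each $c\in\oK$, there is $c'\in\oK$ with $X-c\sim c'$. It follows that $\{w(X-c)\mid c\in\oK\}$ has no maximum.

We claim that $S_d=\{w(X-c)\mid\deg c\leq d\}$ has a maximum for each $d\geq1$. Otherwise, there are $c_j$ of degree at most $d$ such that $w(X-c_j)$ is strictly increasing. Then $w(X-c_j)=v(c_{j+1}-c_j)$ has denominator at most $d^2$, so it tends to $\infty$. For large $j$, all the conjugates of $c_j$ have value $w(X)$. Hence the minimal polynomials $f_j\in\K[X]$ of the $c_j$ satisfy $w(f_j)\to\infty$. This is impossible, because the $f_j$ are monic of degree at most $d$ and all the norms on a finite-dimensional $\K$-vector space are equivalent.

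Let $d_0=1$, and let $d_1<d_2<\cdots$ be the infinitely many integers at which $\max S_d$ increases. Choose $s_n$ of degree $d_n$ with $w(X-s_n)=\max S_{d_n}=:\delta_n$. Then $v(s_{n+1}-s_n)=\delta_n$. If $\deg c<d_{n+1}$, then $w(X-c)\leq\delta_n$, so $X-c\sim s_m-c$ for all $m>n$. In particular, $v(s_{n+1}-c)\leq\delta_n<\delta_{n+1}$. Therefore $E=\{s_n\}$ is strongly stacked and $W=V_E$. By \eqref{eq:ef} and \eqref{eq:unions}, $[\Gamma_w:\Z][k_w:k]=\infty$.
\end{proof}

To construct stacked sequences we use the lifting of residual polynomials from \cite{MacLane,PZ}. For $s\in\oK$, let $s^{(i)}$ be the roots of its minimal polynomial over $\K$, counted with multiplicity, and set
$$\gamma_s(\delta)=\sum_i\min\{\delta,v(s-s^{(i)})\}.$$
This is an increasing piecewise linear bijection of $\R$ which maps $\Q$ onto $\Q$.

\begin{Lem}\label{lem:step}
Let $(s,\delta)$ be a minimal pair, $\gamma=\gamma_s(\delta)$ and $u\in\ok$, $u\neq0$. There exists $s'\in\oK$ such that $v(s'-s)=\delta$, $\Gamma_{s'}=\Gamma_s+\Z\gamma$, $k_{s'}=k_s(u)$, and $(s',\delta')$ is minimal for every rational $\delta'>\delta$.
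\end{Lem}
\begin{proof}
Let $\phi$ be the minimal polynomial of $s$ and $e$ the order of $\gamma$ modulo $\Gamma_s$. Choose $\lambda\in\oK$ with $v(\lambda)=\delta$, and $h\in\K[X]$ with $\deg h<\deg s$ and $v(h(s))=e\gamma$. The polynomial $\phi(s+\lambda T)^e/h(s)$ has integral coefficients and a non-zero reduction $r(T)$. Since $r(0)=0$, $r$ is not constant. By minimality, $g(s+\lambda T)/g(s)$ reduces to $1$ for every non-zero $g\in\K[X]$ with $\deg g<\deg s$.

Let $Q=Y^f+\sum_{i<f}\overline{a_i}Y^i$ be the minimal polynomial of $u$ over $k_s$, where the $a_i\in\K(s)$ are integral. Write $a_ih(s)^{f-i}=g_i(s)$, with $g_i\in\K[X]$ of degree less than $\deg s$. Set
$$\Phi=\phi^{ef}+\sum_{i<f}g_i\phi^{ei}.$$
Then $\Phi(s+\lambda T)/h(s)^f$ reduces to $Q(r(T))\neq0$. Choose $\tau\in\ok$ with $r(\tau)=u$; note that $\tau\neq0$. Since $\oK$ is algebraically closed, $\tau$ lifts to a root $t$ of $\Phi(s+\lambda T)$. Let $s'=s+\lambda t$, so that $v(s'-s)=\delta$.

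If $v(c-s')>\delta$, then $\phi(c)^e/h(c)$ has residue $u$, and $g(c)\sim g(s)$ for all $g$ as above. Hence $\Gamma_c\supseteq\Gamma_s+\Z\gamma$ and $k_c\supseteq k_s(u)$. By \eqref{eq:ef}, $\deg c\geq ef\deg s=\deg\Phi\geq\deg s'$. This proves the minimality. For $c=s'$ it shows that both containments are equalities.
\end{proof}

The first assertion below is a known realization result; see \cite{Kuh} and \cite[Theorem 2.21]{PerStacked}.

\begin{Prop}\label{prop:realize}
Let $l\subseteq\ok$ be a countably generated extension of $k$ and let $\Z\subseteq\Gamma\subseteq\Q$ be a group, with $[\Gamma:\Z][l:k]=\infty$. Then some $V_\alpha$ has residue field $l$ and value group $\Gamma$. If $\Gamma$ is not discrete, there is also an extension of $V$ to $K(X)$ with residue field $l$ and value group $\Gamma$ which is not of the form $V_\alpha$.
\end{Prop}
\begin{proof}
Write $l=k(u_0,u_1,\ldots)$ with $u_n\neq0$. If $[l:k]=\infty$, assume also that $u_n\notin k(u_0,\ldots,u_{n-1})$. Let $s_0=0$ and $\delta_{-1}=0$. Given $s_n$, we choose $\delta_n>\delta_{n-1}$ with $\gamma_n=\gamma_{s_n}(\delta_n)\in\Gamma$, as described below. We then obtain $s_{n+1}$ by applying Lemma \ref{lem:step} to $(s_n,\delta_n)$ and $u_n$.

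If $\Gamma=\frac1e\Z$, we take $\gamma_n\in\frac1e+\Z$ so large that $\delta_n>\max\{n,\delta_{n-1}\}$.

If $\Gamma$ is not discrete, fix an enumeration of it. Choose $N$ such that $\frac1N\Z\subseteq\Gamma$ strictly contains $\Gamma_{s_n}$ and contains the $n$-th element of $\Gamma$. The set $\{\gamma\in\Gamma\mid\frac1N\in\Z+\Z\gamma\}$ is dense in $\R$. Indeed, it contains $j/N'$ whenever $j\equiv1\pmod N$, $N\mid N'$ and $1/N'\in\Gamma$. We take $\gamma_n$ in this set. By density, we can arrange either that $\delta_n>n$ for all $n$ or that $\delta_n<1$ for all $n$.

In every case the degrees increase strictly, so $\{s_n\}$ is stacked with gauge $\{\delta_n\}$. The claims follow from \eqref{eq:criterion} and \eqref{eq:unions}.
\end{proof}

\subsection{DVRs of the form $V_\alpha$}\label{sec:positive}

The hypothesis on the residue field enters through the following lemma.

\begin{Lem}\label{lem:orbits}
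Let $W$ be a DVR lying over $V$ whose residue field $l$ is an algebraic extension of $k$ of finite imperfection. Let $H$ be the group of the $V$-algebra automorphisms of $W$ which induce the identity on $W/\pi W$. Then every $H$-orbit in $W$ is finite.
\end{Lem}
\begin{proof}
For $n\geq1$, let
$$A_n=\{z\in W\mid\sigma(z)-z\in\pi^nW\text{ for all }\sigma\in H\}.$$
This is a $V$-subalgebra of $W$ containing $\pi^nW$. Its image $l_n$ in $l$ is a field, since $l/k$ is algebraic. We first show that $[l:l_n]\leq d$ for an integer $d$ independent of $n$.

Suppose that $k$ has characteristic $p$. Since $p\in\pi V$, a congruence $z'\equiv z\pmod{\pi^jW}$ with $j\geq1$ implies $z'^p\equiv z^p\pmod{\pi^{j+1}W}$. So $z^{p^n}\in A_n$ for all $z\in W$, and $kl^{p^n}\subseteq l_n$. By hypothesis, $l=k'l^p$ for a finite extension $k'$ of $k$. Iterating, $l=k'l^{p^n}$ for all $n$, and we may take $d=[k':k]$.

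Suppose that $k$ has characteristic $0$. Let $u\in l$, and let $P\in V[T]$ be a monic lift of its minimal polynomial. By Newton's method, there is $z\in W$ with residue $u$ and $P(z)\in\pi^nW$. For $\sigma\in H$, the element $P(\sigma(z))-P(z)$ lies in $\pi^nW$. It is a unit multiple of $\sigma(z)-z$, because $P'(z)$ is a unit. So $z\in A_n$, and we may take $d=1$.

Let $\varpi$ be a uniformizer of $W$, $e=[\Gamma_w:\Z]$ and $N=de$. Multiply lifts of a basis of $l$ over $l_n$ by $1,\varpi,\ldots,\varpi^{e-1}$. This gives elements $\omega_1=1,\omega_2,\ldots,\omega_N$, depending on $n$ and possibly repeated, such that $W=\sum_iA_n\omega_i+\pi W$. Iterating, and using $\pi^nW\subseteq A_n$, we get $W=\sum_iA_n\omega_i$.

Let $x\in W$. By the Cayley--Hamilton theorem, $x$ is a root of a monic $P_n\in A_n[T]$ of degree $N$. For $\sigma\in H$ we have
$$P_n(\sigma(x))\equiv\sigma(P_n(x))=0\pmod{\pi^nW}.$$
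Suppose that the orbit of $x$ contains distinct elements $x_0,\ldots,x_N$. Comparing leading coefficients in Lagrange's interpolation formula gives
$$1=\sum_{i=0}^N\frac{P_n(x_i)}{\prod_{j\neq i}(x_i-x_j)}.$$
The right-hand side tends to $0$ as $n\to\infty$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:positive}
Let $W$ be a DVR of $K(X)$ which is a residually algebraic extension of $V$. If $k_w/k$ has finite imperfection, then $W=V_\alpha$ for some $\alpha\in\bK$. The element $\alpha$ is unique up to the action of $G$, and it belongs to $\oK$ if and only if $[k_w:k]<\infty$.
\end{Thm}
\begin{proof}
Suppose that $\rho(X)<\infty$. Let $t\in K$ satisfy $v(t)\geq\rho(X)+1$, and let $\sigma_t$ be the $K$-automorphism $X\mapsto X+t$ of $K(X)$. For every $c\in\oK$,
$$w\left(\frac{X+t-c}{X-c}-1\right)=v(t)-w(X-c)\geq1.$$
The elements $z\in\bL$ with $w(z-1)\geq1$ form a multiplicative group. Factoring over $\oK$, we get $\sigma_t(\phi)/\phi\in1+\pi W$ for all non-zero $\phi\in K(X)$. So $\sigma_t$ preserves $w$ and induces the identity on $W/\pi W$.

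Choose $j$ with $\pi^jX\in W$. Its orbit contains the infinitely many elements $\pi^j(X+t)$, which contradicts Lemma \ref{lem:orbits}. Hence $\rho(X)=\infty$. The statement now follows from Lemma \ref{lem:rho} and Proposition \ref{prop:stacked}.
\end{proof}

\subsection{DVRs which are not of the form $V_\alpha$}\label{sec:negative}

Until the end of the proof of Theorem \ref{thm:negative}, $k$ has characteristic $p>0$. The characteristic of $K$ may be $0$ or $p$.

\begin{Lem}\label{lem:tower}
Let $\K\subseteq M\subseteq\oK$ be a discretely valued field with uniformizer $\varpi$ and residue field $m$, and let $\eps=v(\varpi)$. Let $a_n\in M$, $n\in\N$, be integral, and write $\overline{a_n}=b_n^p$ with $b_n\in\ok$. Suppose that $[m(b_0,\ldots,b_{n-1}):m]=p^n$ for all $n$. Given $c\in M$ and $N\in\Z$, define
\begin{equation}\label{eq:y}
y_0=\frac{X-c}{\pi^N},\qquad y_{n+1}=\frac{y_n^p-a_n}{\varpi},\qquad B_n=\{x\in\oK\mid v(y_n(x))\geq0\}.
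\end{equation}
Then:
\begin{itemize}
\item[i)] The $B_n$ are decreasing balls with empty intersection, of the form $B(s_n,\delta_n)$ with
$$\delta_n=N+\eps\left(\frac1p+\cdots+\frac1{p^n}\right)<N+\frac{\eps}{p-1}.$$
\item[ii)] For the valuation $\ow$ defined by these balls, $y_n$ is integral with residue $b_n$. The field $M(X)$ has value group $\eps\Z$ and residue field $m(b_0,b_1,\ldots)$.
\end{itemize}
\end{Lem}
\begin{proof}
Since $y_n^p=a_n+\varpi y_{n+1}$, we have $B_{n+1}\subseteq B_n$, and $y_n(x)$ has residue $b_n$ for $x\in B_{n+1}$. If $x$ belonged to all the $B_n$, the residue field of the finite extension $M(x)$ of $M$ would contain all the $b_n$. This is impossible.

Let $z',t\in\oK$, with $z'$ integral. Since $v(p)\geq\eps$, the binomial formula shows that $(z'+t)^p-z'^p$ has value $p\,v(t)$ if $v(t)<\eps/(p-1)$, and value at least $p\eps/(p-1)$ otherwise. Let now $\psi(Y)=(Y^p-a)/\varpi$ with $a$ integral, let $z$ be integral, and let $0\leq r<\eps/(p-1)$. A solution $z'$ of $\psi(z')=z$ is integral, and the previous computation gives
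$$\psi^{-1}(B(z,r))=B\left(z',\frac{r+\eps}{p}\right),\qquad\text{where }\ \frac{r+\eps}{p}<\frac{\eps}{p-1}.$$
Apply this $n$ times, starting from $B(0,0)$, and then take the preimage under $y_0$. This proves i).

The first paragraph shows that $y_n$ has residue $b_n$. Consider the monomials $y^I=\prod_jy_j^{I_j}$, where $0\leq I_j<p$ and almost all $I_j$ are zero. Since $\deg y_j=p^j$, they form a basis of $M[X]$ over $M$. Their residues form a basis of $m(b_0,b_1,\ldots)$ over $m$. Therefore
\begin{equation}\label{eq:min}
\ow\Big(\sum_Ic_Iy^I\Big)=\min_Iv(c_I)\qquad(c_I\in M),
\end{equation}
and ii) follows.
\end{proof}

\begin{Ex}\label{ex:basic}
Suppose that $[k:k^p]=\infty$, and choose $a_0,a_1,\ldots\in V$ whose residues are $p$-independent in $k$. Apply Lemma \ref{lem:tower} with $M=\K$ and
$$y_0=X,\qquad y_{n+1}=\frac{y_n^p-a_n}{\pi}\in K[X].$$
We obtain a DVR $W$ of $K(X)$ with uniformizer $\pi$ and residue field $k(\overline{a_n}^{\,1/p}\mid n\in\N)$. It satisfies $\rho(X)=1/(p-1)$, so it is not of the form $V_\alpha$. By \eqref{eq:min}, $W\cap K[X]=V[y_0,y_1,\ldots]$.
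\end{Ex}

With $M=\K$ we only reach residue fields contained in $k^{1/p}$. For a general $l$, we will take for $M$ a field with residue field $kl^p$, and then descend from $M(X)$ to $\K(X)$. For this we need generators of $M$ which are not too close to their conjugates.

\begin{Lem}\label{lem:lift}
Let $M$ be a finite extension of $\K$ with uniformizer $\varpi$ and residue field $m$, and let $\zeta\in\ok$. There is $z\in\oK$ with residue $\zeta$ such that $M(z)/M$ is separable of degree $[m(\zeta):m]$, and $v(z-z')\leq v(\varpi)$ for every $M$-conjugate $z'\neq z$. In particular, $M(z)$ has uniformizer $\varpi$ and residue field $m(\zeta)$.
\end{Lem}
\begin{proof}
Any monic lift $P$ of the minimal polynomial of $\zeta$ over $m$ is irreducible and has a root $z$ with residue $\zeta$. All the roots of $P$ are integral, so it is enough to choose $P$ with $v(P'(z))\leq v(\varpi)$.

If $\zeta$ is separable over $m$, then $P'(z)$ is a unit for any $P$. Otherwise, the minimal polynomial has a monic lift $Q(T^p)$, and we take $P=Q(T^p)+\varpi T$. The polynomial
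$$\frac{P'}{\varpi}=1+\frac{p}{\varpi}\,T^{p-1}Q'(T^p)$$
has integral coefficients. Its reduction is non-zero and of degree less than $\deg P$, so it does not vanish at $\zeta$. Hence $v(P'(z))=v(\varpi)$.
\end{proof}

\begin{Thm}\label{thm:negative}
Let $l\subseteq\ok$ be a countably generated extension of $k$ with $[l:kl^p]=\infty$, and let $e\geq1$. There is an extension of $V$ to $K(X)$ with residue field $l$ and value group $\frac1e\Z$ which is not of the form $V_\alpha$.
\end{Thm}
\begin{proof}
The field $k$ is imperfect, hence infinite. Let $m=kl^p$ and $\eps=1/e$. Adjoining an element of $l$ to a field containing $m$ gives an extension of degree $1$ or $p$. So, by adjoining generators of $l$ one at a time, we find finite extensions $k=l_0\subset l_1\subset\cdots$ of $k$, with union $l$, such that $[ml_{n+1}:ml_n]=p$ for all $n$.

If $e=1$, let $\varpi=\pi$. If $e>1$, let $\varpi$ be a root of the separable Eisenstein polynomial $T^e+\pi T+\pi$. Set $M_0=\K(\varpi)$, and choose an integer $N$ greater than $v(\varpi-\varpi')$ for every $\K$-conjugate $\varpi'\neq\varpi$.

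\medskip
\emph{Step 1: the constants.} We construct finite separable extensions $M_0\subseteq M_1\subseteq\cdots$ of $\K$, where $M_n$ has uniformizer $\varpi$ and residue field $kl_n^p$, together with integral elements $a_n\in M_{n+1}$. Let $G_n\subseteq G$ be the subgroup fixing $M_n$ pointwise. Let $S_0=\emptyset$ and, once $a_n$ is chosen, let
$$S_{n+1}=\left\{\overline{\Delta}^{\,p}\ \Big|\ \Delta=\frac{a_n-\sigma(a_n)}{\varpi},\ \sigma\in G,\ v(\Delta)=0\right\},$$
which is a finite subset of $\ok\setminus\{0\}$. We require that:
\begin{itemize}
\item[i)] $\overline{a_n}=b_n^p$ for some $b_n\in l_{n+1}\setminus ml_n$;
\item[ii)] $v(\sigma(a_n)-a_n)\leq\eps$ for all $\sigma\in G_n\setminus G_{n+1}$;
\item[iii)] $\overline{\sigma(a_n)-a_n}\notin S_n$ for all $\sigma\in G$.
\end{itemize}

Suppose that $M_n$ and $S_n$ are given, and write $l_{n+1}=l_n(u_1,\ldots,u_r)$. Applying Lemma \ref{lem:lift} over $M_n(z_1,\ldots,z_{j-1})$, choose successively lifts $z_j$ of $u_j^p$. The field $M_{n+1}=M_n(z_1,\ldots,z_r)$ has the required properties. We look for $a_n$ and $b_n$ of the form
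$$a_n=\sum_jc_j^pz_j,\qquad b_n=\sum_j\overline{c_j}\,u_j,\qquad c_j\in V.$$
Then $\overline{a_n}=b_n^p$. Since some $u_j$ is not in $ml_n$, condition i) holds when $(\overline{c_1},\ldots,\overline{c_r})$ avoids a proper subspace of $k^r$.

Let $\sigma\in G_n\setminus G_{n+1}$. For the first $j$ such that $\sigma(z_j)\neq z_j$, Lemma \ref{lem:lift} gives $v(\sigma(z_j)-z_j)\leq\eps$. So, if $\theta$ is one of the differences $\sigma(z_j)-z_j$ of least value, then $v(\theta)\leq\eps$. Condition ii) holds for $\sigma$ as soon as
$$\sum_j\overline{c_j}^{\,p}\;\overline{(\sigma(z_j)-z_j)/\theta}\neq0.$$
The left-hand side is a non-zero polynomial in the $\overline{c_j}$. Condition iii) says that
$$\sum_j\overline{c_j}^{\,p}\;\overline{(\sigma(z_j)-z_j)}-s\neq0\qquad(\sigma\in G,\ s\in S_n),$$
and these polynomials have a non-zero constant term.

All these conditions depend only on the restriction of $\sigma$ to $M_{n+1}$. So we need a point of $k^r$ at which finitely many non-zero polynomials over $\ok$ do not vanish. Such a point exists because $k$ is infinite.

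\medskip
\emph{Step 2: the valuation.} The field $M=\bigcup_nM_n$ has uniformizer $\varpi$ and residue field $m$. By i), $m(b_0,\ldots,b_{n-1})=ml_n$. We apply Lemma \ref{lem:tower} with $c=\varpi$ and the integer $N$ chosen above. We get a valuation $\ow$ of $\oK(X)$ for which $M(X)$ has value group $\frac1e\Z$ and residue field $l$. By \eqref{eq:criterion}, the valuation domain $W$ of its restriction to $K(X)$ is not of the form $V_\alpha$. Note that $y_n\in M_n[X]$ for all $n$.

\medskip
\emph{Step 3: descent.} Let $G$ act on $\oK(X)$ through the coefficients, and let $\sigma\in G$ satisfy $\ow\circ\sigma=\ow$. We claim that $\sigma\in G_n$ for all $n$.

All the $y_n$ are integral, and so are all the $\sigma(y_n)$. From $\ow(\sigma(y_0)-y_0)\geq0$ we get $v(\sigma(\varpi)-\varpi)\geq N$. Hence $\sigma\in G_0$.

Suppose that $\sigma\in G_n\setminus G_{n+1}$. Then $\sigma$ fixes $y_n$ and $\varpi$, so by \eqref{eq:y}
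$$\sigma(y_{n+1})=y_{n+1}+\Delta,\qquad\Delta=\frac{a_n-\sigma(a_n)}{\varpi}.$$
Thus $\Delta$ is integral, and ii) gives $v(\Delta)=0$. In particular, $\overline\Delta^{\,p}\in S_{n+1}$. The element $y_{n+1}^p-a_{n+1}=\varpi y_{n+2}$ has positive value, and hence so does its image $(y_{n+1}+\Delta)^p-\sigma(a_{n+1})$. Subtracting and taking residues, we find
$$\overline{\sigma(a_{n+1})-a_{n+1}}=\overline\Delta^{\,p}.$$
This contradicts iii), and the claim is proved.

The extension $\K^{\mathrm{sep}}(X)/\K(X)$ is Galois with group $G$, and $\oK(X)$ is purely inseparable over $\K^{\mathrm{sep}}(X)$. So the claim says that $M(X)$ is contained in the decomposition field of $\ow$ over $\K(X)$. A decomposition field has the same value group and residue field as the base field (\cite[Ch.~II, (9.8)]{Neu}). Hence $\K(X)$, and therefore also $K(X)$, has value group $\frac1e\Z$ and residue field $l$.
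\end{proof}

We can now state the main result, in which $k$ is again arbitrary. By Proposition \ref{prop:stacked}, the countability assumption excludes no residue field.

\begin{Thm}\label{thm:main}
Let $V$ be a DVR with quotient field $K$ and residue field $k$. Let $l$ be a countably generated algebraic extension of $k$, and let $\Z\subseteq\Gamma\subseteq\Q$ be a group. The following conditions are equivalent:
\begin{enumerate}
\item Every extension of $V$ to $K(X)$ with value group $\Gamma$ and residue field $k$-isomorphic to $l$ is equal to $V_\alpha$ for some $\alpha\in\bK$.
\item $\Gamma$ is discrete and $l/k$ has finite imperfection.
\end{enumerate}
\end{Thm}
\begin{proof}
By Theorem \ref{thm:positive}, 2.\ implies 1. If $\Gamma$ is not discrete, then 1.\ fails by Proposition \ref{prop:realize}. If $\Gamma$ is discrete and $l/k$ does not have finite imperfection, then 1.\ fails by Theorem \ref{thm:negative}.
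\end{proof}

\begin{Cor}\label{cor:main}
All the DVRs of $K(X)$ which are residually algebraic extensions of $V$ are of the form $V_\alpha$ if and only if $k$ has finite degree of imperfection.
\end{Cor}
\begin{proof}
This follows from Theorem \ref{thm:positive}, \S\ref{sec:imp} and Example \ref{ex:basic}.
\end{proof}

\subsection{Several variables and complete extensions}\label{sec:several}

For $\alpha\in\bK^n$ with coordinates algebraically independent over $K$, we define the valuation domain $V_\alpha$ of $K(X_1,\ldots,X_n)$ by evaluation, as in the case $n=1$.

\begin{Thm}\label{thm:several}
Let $l$ be an algebraic extension of $k$.
\begin{itemize}
\item[i)] Suppose that $l'/k$ has finite imperfection for every field $k\subseteq l'\subseteq l$. Let $W$ be a DVR of any field $F\supseteq K$, lying over $V$ and with residue field $l$. Then $F$ admits an isometric $K$-embedding into $\bK$. In particular, if $F=K(X_1,\ldots,X_n)$, then $W=V_\alpha$ for some $\alpha\in\bK^n$.
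\item[ii)] Suppose that this hypothesis fails and that $l/k$ is countably generated. Then, for every $n\geq2$, there is a DVR of $K(X_1,\ldots,X_n)$ lying over $V$, with residue field $l$, which is not of the form $V_\alpha$.
\end{itemize}
\end{Thm}
\begin{proof}
We prove i) by showing that $F\subseteq\bK$ inside $\bL$. Let $x\in F$. If $x$ is algebraic over $K$, there is nothing to prove. Otherwise, $W\cap K(x)$ is a DVR whose residue field lies between $k$ and $l$. By Theorem \ref{thm:positive} and Lemma \ref{lem:rho}, $\rho(x)=\infty$.

We prove ii). Let $l'$ be an intermediate field with $[l':kl'^p]=\infty$, and choose $b_0,b_1,\ldots\in l'$ which are $p$-independent over $kl'^p$. For $1\leq j<n$, let $l_j$ be generated over $k$ by the $b_i$ with $i\equiv0,\ldots,j-1\pmod n$, and let $l_n=l$. Then $[l_1:kl_1^p]=\infty$, and $[l_{j+1}:l_j]=\infty$ for $1\leq j<n$.

By Theorem \ref{thm:negative}, there is an extension $W_1$ of $V$ to $K(X_1)$, with value group $\Z$ and residue field $l_1$, which is not of the form $V_\alpha$. Apply Proposition \ref{prop:realize} repeatedly, with $W_j$ in place of $V$. This extends $W_j$ to a DVR $W_{j+1}$ of $K(X_1,\ldots,X_{j+1})$ with value group $\Z$ and residue field $l_{j+1}$. If $W_n=V_{(\alpha_1,\ldots,\alpha_n)}$, then $W_1=V_{\alpha_1}$, a contradiction.
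\end{proof}

For example, let $l$ be the perfect closure of $k=\F_p(a_0,a_1,\ldots)$, where the $a_i$ are indeterminates. All the DVRs over $V$ with residue field $l$ are of the form $V_\alpha$ in one variable, but not in two.

\begin{Rem}
Imperfect residue fields also arise over $\Z$. Let $W$ be any DVR of $\Q(X_1,\ldots,X_n)$ lying over $\Z_{(p)}$, and let $t_1,\ldots,t_r\in W$ lift a transcendence basis of $k_w/\F_p$. The restriction of $w$ to $\Q(t_1,\ldots,t_r)$ is the Gauss valuation. Its residue field has finite degree of imperfection, and it is imperfect if $r>0$. By Theorem \ref{thm:several}, $W$ is given by evaluation at a point with coordinates in the completed algebraic closure of this Gauss valued field.
\end{Rem}

The next corollary uses the Ax--Sen--Tate theorem (\cite{Ax}), as is done for the closed subfields of $\C_p$ in \cite{IovZah}. That theorem states that, if $L_0$ is a henselian field of rank one and characteristic $0$, then the fixed field of its absolute Galois group in the completion of its algebraic closure is the closure of $L_0$.

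\begin{Cor}\label{cor:dense}
Suppose that $K$ has characteristic $0$. Then $k$ has finite degree of imperfection if and only if every complete discretely valued extension $L$ of $K$, with residue field algebraic over $k$, is the completion of an algebraic extension of $\K$.
\end{Cor}
\begin{proof}
If $[k:k^p]=\infty$, the completion of $K(X)$ in Example \ref{ex:basic} is not of this form, since $\rho(X)<\infty$. Otherwise, by Theorem \ref{thm:several}, we may assume that $\K\subseteq L\subseteq\bK$. Let $L_0=L\cap\oK$. Since $\oK/L_0$ is Galois, each $\sigma\in\Gal(\oK/L_0)$ extends to an $L$-automorphism of $L\oK$. This extension is an isometry, as $L$ is complete, so it agrees with the action of $\sigma$ on $\bK$. Thus $L$ is fixed by $\Gal(\oK/L_0)$, and $L$ is the closure of $L_0$.
\end{proof}

\begin{Rem}
The assumption on the characteristic cannot be dropped. Let $k=\F_p(a)$, $K=k((t))$ and $K_1=k^{\mathrm{sep}}((t))$. Choose $u\in K_1$ transcendental over $K$, and let $L=K_1((a+tu^p)^{1/p})$. Since $\{a,t\}$ is a $p$-basis of both $K$ and $K_1$, the algebraic closure $K_0$ of $K$ in $K_1$ is separable over $K$, and so it is stable under $\partial_a$ and $\partial_t$. If $z\in L$ is algebraic over $K$, then $z^p\in K_0\cap K_1^p(a+tu^p)$, whence $\partial_t(z^p)=u^p\partial_a(z^p)$. As $u^p\notin K_0$, both derivatives vanish, and $z\in K_1$. So the algebraic elements are not dense in $L$.
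\end{Rem}

\section{Polynomial Dedekind domains}\label{PolDed}

Let $D$ be a Dedekind domain with quotient field $K\neq D$. For each maximal ideal $P$ of $D$, let $(\bK_P,v_P)$ be the valued field $\bK$ attached to $V=D_P$, and let $\bO_P$ be its valuation domain. Given a family $\uE=(E_P)_P$ of possibly empty subsets $E_P\subseteq\bK_P$, we set
$$\Int_K(\uE)=\{f\in K[X]\mid f(E_P)\subseteq\bO_P\text{ for all }P\}.$$

\begin{Def}
The family $\uE$ is \emph{admissible} if:
\begin{itemize}
\item[i)] each $E_P$ is a finite subset of $\bO_P$, each $\alpha\in E_P$ is transcendental over $K$, and $v_P$ is discrete on $K(\alpha)$;
\item[ii)] for each non-zero $g\in D[X]$, there are only finitely many $P$ such that $v_P(g(\alpha))>0$ for some $\alpha\in E_P$.
\end{itemize}
\end{Def}

Condition ii) plays the role of polynomial factorizability in \cite{PerDedekind,PerStacked}. The following reduction to valuations adapts arguments of \cite{EakHei} and \cite[\S 3]{PerStacked}. For the facts on Krull domains we refer to \cite[\S 12]{Mat}.

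\begin{Prop}\label{prop:Dedekind}
A ring $R$ with $D[X]\subseteq R\subseteq K[X]$ is a Dedekind domain if and only if $R=K[X]\cap\bigcap_{W\in\mathcal W}W$ for a family $\mathcal W$ of DVRs of $K(X)$ such that:
\begin{itemize}
\item[i)] each $W\in\mathcal W$ contains $X$ and is a residually algebraic extension of some $D_P$;
\item[ii)] each non-zero $g\in D[X]$ is a unit in all but finitely many $W\in\mathcal W$.
\end{itemize}
\end{Prop}
\begin{proof}
Let $R$ be Dedekind, and let $\mathcal W$ consist of the localizations $R_Q$, where $Q$ is maximal and $Q\cap D\neq(0)$. The localizations at the other maximal ideals contain $K[X]$, so $R$ has the stated form. Only the algebraicity in i) needs proof.

Suppose that $f\in R$ has a residue modulo $Q$ which is transcendental over $D/(Q\cap D)$. Extend the valuation $w$ of $R_Q$ to $\overline K(X)$, where $\overline K$ is an algebraic closure of $K$. Up to a constant of value $0$, $f$ is a product of linear polynomials of value $0$. One of them, say $T$, has transcendental residue, so $w$ is the Gauss valuation with respect to $T$. The residues of the elements of $R$ are therefore polynomials in $\overline T$ over the residue field of $\overline K$. Since $R/Q$ is a field, $\overline f$ is an invertible polynomial, hence a constant. This is a contradiction.

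Conversely, suppose that $R$ has the stated form. By ii), $R$ is a Krull domain, so it suffices to show that every non-zero prime $Q$ has height one. If $Q\cap D=(0)$, this holds because the localization of $R$ at $D\setminus\{0\}$ is $K[X]$.

Otherwise, let $0\neq a\in Q\cap D$. Let $Q_1,\ldots,Q_r$ be the centers on $R$ of those $W\in\mathcal W$ in which $a$ is not a unit. By i), each $R/Q_i$ is a domain algebraic over a field, so $Q_i$ is maximal. If $f\in\bigcap_iQ_i$, then $f^N/a\in R$ for large $N$, so $f\in Q$. Hence $Q=Q_i$ for some $i$. The same argument shows that every prime containing $a$ is maximal, so $Q$ is minimal over $aR$. In a Krull domain, such a prime has height one.
\end{proof}

For every $D$, Propositions \ref{prop:stacked} and \ref{prop:Dedekind} describe these Dedekind domains in terms of algebraic points and strongly stacked sequences. The last theorem says exactly when the sequences can be replaced by points. For $D=\Z$ we recover \cite[Theorem 3.4]{PerStacked}.

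\begin{Thm}\label{thm:Dedekind}
If $\uE$ is admissible, then $\Int_K(\uE)$ is a Dedekind domain between $D[X]$ and $K[X]$. Conversely, let $R$ be a Dedekind domain between $D[X]$ and $K[X]$. Suppose that $R/Q$ has finite imperfection over $D/(Q\cap D)$ for each maximal ideal $Q$ with $Q\cap D\neq(0)$. Then $R=\Int_K(\uE)$ for an admissible family $\uE$.

Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $D/P$ has finite degree of imperfection for every maximal ideal $P$.
\item The Dedekind domains between $D[X]$ and $K[X]$ are exactly the rings $\Int_K(\uE)$ with $\uE$ admissible.
\item Every PID between $D[X]$ and $K[X]$ is equal to $\Int_K(\uE)$ for some family of subsets $E_P\subseteq\bK_P$.
\end{enumerate}
\end{Thm}
\begin{proof}
For the first claim, apply Proposition \ref{prop:Dedekind} to the DVRs $(D_P)_\alpha$, where $\alpha\in E_P$ and $P$ varies.

For the second, let $\mathcal W$ be the family of the localizations $R_Q$ with $Q\cap D\neq(0)$. By Proposition \ref{prop:Dedekind} and Theorem \ref{thm:positive}, each $W\in\mathcal W$ lying over $D_P$ equals $(D_P)_\alpha$ for some $\alpha\in\bK_P$. We have $\alpha\in\bO_P$ because $X\in W$. Let $E_P$ contain one such $\alpha$ for each such $W$. It is finite, because a non-zero element of $P$ lies in only finitely many maximal ideals of $R$. Then $\uE$ is admissible and $R=\Int_K(\uE)$.

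By these two claims and \S\ref{sec:imp}, 1.\ implies 2. Clearly 2.\ implies 3.

Suppose that 1.\ fails at $P$. Let $V=D_P$, let $W$ and $y_n$ be as in Example \ref{ex:basic}, and let
$$R=K[X]\cap W=D_P[y_0,y_1,\ldots].$$
By Proposition \ref{prop:Dedekind}, $R$ is a Dedekind domain. The ideal $\pi R$ is the center of $W$, hence prime, and $R[1/\pi]=K[X]$. So $R$ is a PID.

Assume that $R=\Int_K(\uE)$. For $P'\neq P$, the ring $R$ contains a constant which is not in $D_{P'}$, so $E_{P'}=\emptyset$. Suppose that $\alpha\in E_P$. For each $n$, the element $\alpha$ lies in the open set $\{x\in\bK_P\mid v_P(y_n(x))\geq0\}$, and hence in the closure of the ball $B_n=B(s_n,\delta_n)$ of \eqref{eq:y}. Since $\delta_n<1$ for all $n$, any $c\in\oK$ with $v_P(c-\alpha)\geq1$ belongs to all the $B_n$. This contradicts Lemma \ref{lem:tower}. So $E_P=\emptyset$ as well, and $R=K[X]$, which is false because $1/\pi\notin R$. Therefore 3.\ fails.
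\end{proof}

\end{document}
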